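\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor,mdframed}

\newmdtheoremenv[backgroundcolor=black!4,linewidth=0pt]{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\be}{\boldsymbol{\varepsilon}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof for the inverse Signorini obstacle problem]{A short proof of uniqueness for the inverse Signorini obstacle problem}
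\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Hoop, Lassas, Lu, Oksanen and Zhao that one boundary measurement determines a Signorini obstacle, for the Laplace equation and for isotropic elasticity. A single smooth test function replaces the use of geometric measure theory, and the $C^{1,\alpha}$-regularity of solutions is not needed. We also show that a condition left implicit in the original proof, which is automatic when the exterior boundary is connected, cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The Signorini problem describes an elastic body that may touch a rigid support without friction, or detach from it, the region of contact being unknown. De Hoop, Lassas, Lu, Oksanen and Zhao \cite{HLLOZ} proved that a support hidden inside the body is determined by one pair of displacement and traction measured on the exterior boundary. In this paper we give an elementary proof of their result. We state it first for the scalar model and then for the Lam\'e system.

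\subsection{Scalar version}
Throughout, $\Omega\subset\R^n$ is a bounded connected open set with smooth boundary, and $\Gamma\subset\p\Omega$ is nonempty and relatively open. An \emph{obstacle} is an open set $O\subset\subset\Omega$ with smooth boundary, possibly empty or disconnected, such that $U=\Omega\setminus\overline O$ is connected. We take $n\ge2$, since for $n=1$ every obstacle is empty. The outward unit normal of $U$ is written $\bn$ on $\p O$ and $\n$ on $\p\Omega$. For smooth $f$, the scalar Signorini problem is
\begin{equation}\label{eq:lap}
\begin{cases}
\Delta u=0 &\text{in }U,\\
u=f &\text{on }\p\Omega,\\
u\ge0,\quad \p_\nu u\ge0,\quad u\,\p_\nu u=0 &\text{on }\p O.
\end{cases}
\end{equation}
Its variational solution belongs to $H^2(U)$ by \cite[Lemma 2.2]{Frehse}, and the boundary conditions hold in the sense of traces.

Given two obstacles $O_1,O_2$, we write $U_j=\Omega\setminus\overline{O_j}$ and consider the condition
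\begin{equation}\label{eq:H}\tag{H}
\overline D\cap\p\Omega\ne\emptyset\ \Longrightarrow\ \overline D\cap\Gamma\ne\emptyset,
\quad\text{for every component $D$ of $U_1\cap U_2$.}
\end{equation}
\emph{If $\p\Omega$ is connected, then \eqref{eq:H} holds for all obstacles and all $\Gamma$.} More generally, it holds whenever $\Gamma$ meets each component of $\p\Omega$, because a thin inner collar of such a component is a connected subset of $U_1\cap U_2$.

\begin{theorem}\label{thm:lap}
Let $O_1,O_2$ be obstacles; if $\p\Omega$ is disconnected, assume \eqref{eq:H}. Let $u_1,u_2$ be the corresponding solutions of \eqref{eq:lap} with the same non-constant $f$. If $\p_nu_1=\p_nu_2$ on $\Gamma$, then $O_1=O_2$.
\end{theorem}

\begin{remark}\label{rem:H}
Condition \eqref{eq:H} does not appear in the statements of \cite[Theorems 1 and 2]{HLLOZ}. However, the proofs there start from a component $G_0$ of $U_1\cap U_2$ with $\p\Omega\subset\p G_0$, see \cite[Section 2]{HLLOZ}. When $G_0$ exists, it is the only component whose closure meets $\p\Omega$, and \eqref{eq:H} follows. Thus our theorems cover every configuration treated in \cite{HLLOZ}. With no such condition both statements are false, as we show in Section \ref{sec:counter}.
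\end{remark}

\subsection{Linear elasticity}
Let $\lambda,\mu\in C^\infty(\overline\Omega)$ be positive. The strain and the stress of a displacement $\bu$ are
\[
\be(\bu)=\tfrac12\big(\nabla\bu+(\nabla\bu)^T\big),\qquad
\bs(\bu)=2\mu\,\be(\bu)+\lambda\tr(\be(\bu))I_n .
\]
On $\p O$ we put $\bu_\nu=\bu\cdot\bn$ and split the traction into its normal and tangential parts, $\bs(\bu)\bn=\bs(\bu)_\nu\bn+\bs(\bu)_\tau$. For smooth $\bff$, the Signorini problem reads
\begin{equation}\label{eq:ela}
\begin{cases}
\dv\bs(\bu)=0 &\text{in }U,\\
\bu=\bff &\text{on }\p\Omega,\\
\bs(\bu)_\tau=0,\quad \bu_\nu\le0,\quad \bs(\bu)_\nu\le0,\quad \bu_\nu\,\bs(\bu)_\nu=0 &\text{on }\p O.
\end{cases}
\end{equation}
Its variational solution belongs to $H^2(U)^n$ by \cite[Theorem 2.2]{Kinderlehrer}, and again the boundary conditions hold for the traces. The role of the constants is now played by the rigid motions,
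\[
\mathcal R=\big\{(\bc+Ax)|_{\p\Omega}\ :\ \bc\in\R^n,\ A\in\R^{n\times n},\ A^T=-A\big\}.
\]

\begin{theorem}\label{thm:ela}
Let $O_1,O_2$ be obstacles; if $\p\Omega$ is disconnected, assume \eqref{eq:H}. Let $\bu_1,\bu_2$ be the corresponding solutions of \eqref{eq:ela} with the same $\bff\notin\mathcal R$. If $\bs(\bu_1)\n=\bs(\bu_2)\n$ on $\Gamma$, then $O_1=O_2$.
\end{theorem}

\begin{remark}
For arbitrary smooth data, the proofs show that $O_1\not\subset O_2$ forces $u_2$ to be constant, respectively $\bu_2$ to be a rigid motion. This is the fact on which the analysis of the exceptional data in \cite[Section 6]{HLLOZ} rests.
\end{remark}

The idea of the proof is as follows. By unique continuation, the two solutions agree in the part $G$ of $U_1\cap U_2$ that is accessible from $\p\Omega$. We want to show that the second solution has no energy in $U_2\setminus G$, a set whose boundary may be very irregular. The energy density is the divergence of the field $F_j=u_j\nabla u_j$, respectively $F_j=\bs(\bu_j)\bu_j$, and the contact conditions make $F_j$ tangent to $\p O_j$. We test $\dv F_2$ against
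\[
\varphi=\chi_2\,(1-\chi_1\one_G)\in C_0^\infty(U_2),
\]
where $\chi_j$ cuts off a thin neighborhood of $O_j$. In $\nabla\varphi$ the term with $\nabla\chi_1$ is confined to $G$, where $F_2=F_1$. Hence each cutoff is paired with the field that is tangent to its own obstacle, and each error term involves only one smooth hypersurface. The way in which $\p O_1$ and $\p O_2$ intersect plays no role.

The proofs occupy Sections \ref{sec:prelim}--\ref{sec:ela}. Apart from basic facts on Sobolev spaces, they use only the $H^2$-regularity quoted above and the unique continuation property recalled in Appendix \ref{apx}. Both are also used in \cite{HLLOZ}.

\subsection{Motivations and related results}
The scheme of comparing two solutions in the common exterior and then working in the difference of the obstacles is due to Schiffer, see \cite{LP}. For Neumann-type conditions one has to justify Green's formula on this difference, a point discussed by Ramm \cite{Ramm}. An inverse problem for a planar arc with the scalar Signorini condition was studied in \cite{BCEJ}.

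From \cite{HLLOZ} we take this scheme, together with the observation that the contact conditions cancel the boundary term in the energy identity. The proof there selects a component of the difference, shows that it has finite perimeter, and identifies its measure-theoretic normal almost everywhere. It then applies a Gauss--Green formula for divergence-measure fields \cite{CCT}, using the $C^{1,\alpha}$-regularity of the solutions \cite{Caffarelli,Schumann}. None of these steps is needed below. Finite perimeter arguments are also used by Zhao \cite{Zhao} for inhomogeneous Signorini obstacles, and by Liimatainen, Lin and Ola \cite{LLO} for harmonic functions with the Neumann condition.

The closest argument known to us is in the recent stability work of Wang \cite{Wang}, where $\p\Omega$ is connected. Wang retreats to distance $h$ from both obstacles and estimates the boundary term on each of the two parallel surfaces. The retracted region is still handled through its reduced boundary, and the elastic result there assumes constant coefficients and uniform regularity of the gradient. Retracted domains appear earlier in stability estimates for unknown boundaries and cavities \cite{ABRV,MR}. Distance cutoffs are a familiar way of describing normal traces, see \cite{CCT}, and Lemma \ref{lm:collar} is the usual estimate for functions of zero trace, cf.\ \cite[Section 5.5]{Evans}. Our contribution is the test function $\varphi$, which decouples the two obstacles, and the examples of Section \ref{sec:counter}.

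\section{Preliminary constructions}\label{sec:prelim}

Let $O_1,O_2$ be obstacles, and define
\[
G:=\text{the union of the components of $U_1\cap U_2$ whose closures meet $\p\Omega$}.
\]
The set $G$ contains every $x\in\Omega$ with $\dist(x,\p\Omega)<\dist(O_1\cup O_2,\p\Omega)$, as one sees by joining $x$ to a nearest point of $\p\Omega$. Since $G\cap O_1=\emptyset$, we also have
\begin{equation}\label{eq:incl}
O_1\setminus\overline{O_2}\subset U_2\setminus G.
\end{equation}

Fix a smooth $\theta:\R\to[0,1]$ with $\theta(t)=0$ for $t\le1/2$ and $\theta(t)=1$ for $t\ge1$. For $h>0$ put
\[
d_j=\dist(\cdot,O_j),\qquad \chi_j=\theta(d_j/h),\qquad \varphi_h=\chi_2\,(1-\chi_1\one_G),
\]
with $\chi_j=1$ if $O_j=\emptyset$. We always take $h$ small. Then, by the tubular neighborhood theorem, $\chi_j$ is smooth. It vanishes near $\overline{O_j}$ and equals $1$ near $\p\Omega$.

\begin{lemma}\label{lm:test}
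We have $\varphi_h\in C_0^\infty(U_2)$, $0\le\varphi_h\le1$, and
\begin{equation}\label{eq:grad}
\nabla\varphi_h=(1-\chi_1\one_G)\nabla\chi_2-\chi_2\one_G\nabla\chi_1 .
\end{equation}
Moreover, $\varphi_h\to\one_{U_2\setminus G}$ pointwise in $U_2$ as $h\to0$.
\end{lemma}

\begin{proof}
The function $\one_G$ is locally constant in $U_1\cap U_2$, and $\chi_1\chi_2$ vanishes near every other point of $\Omega$. Hence $\one_G\chi_1\chi_2$ is smooth in $\Omega$ with gradient $\one_G\nabla(\chi_1\chi_2)$. This gives the smoothness of $\varphi_h$ and \eqref{eq:grad}. Near $\overline{O_2}$ we have $\chi_2=0$, and near $\p\Omega$ we have $\chi_1\one_G=1$, so $\varphi_h$ has compact support in $U_2$. The remaining claims hold because $0\le\chi_j\le1$ and $\chi_j\to1$ pointwise in $U_j\supset G$.
\end{proof}

\section{Vector fields tangent to the obstacles}\label{sec:fields}

In this section $F_j\in W^{1,1}(U_j)^n$, $j=1,2$, are vector fields whose traces satisfy
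\begin{equation}\label{eq:tangent}
F_j\cdot\bn=0\quad\text{on }\p O_j .
\end{equation}

\begin{lemma}\label{lm:collar}
$\displaystyle\int_{U_j}|F_j\cdot\nabla\chi_j|\,dx\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
We may assume $O_j\neq\emptyset$. In a fixed thin collar of $\p O_j$ in $U_j$, use the coordinates $x=y-t\bn(y)$ with $y\in\p O_j$. There $d_j=t$, $\nabla d_j=-\bn(y)$, and the Jacobian is bounded above and below. The function $g=F_j\cdot\nabla d_j$ is of class $W^{1,1}$ in the collar and has zero trace at $t=0$ by \eqref{eq:tangent}. Thus $g(y,t)=\int_0^t\p_sg(y,s)\,ds$ for almost every $(y,t)$, and
\[
\int_{U_j}|F_j\cdot\nabla\chi_j|\,dx
\le\frac Ch\int_{\p O_j}\int_0^h|g|\,dt\,dS
\le C\int_{\p O_j}\int_0^h|\p_tg|\,dt\,dS ,
\]
with $C$ independent of $h$. The last integral tends to zero since $\p_tg\in L^1$.
\end{proof}

\begin{proposition}\label{prop:key}
If $F_1=F_2$ in $G$, then $\displaystyle\int_{U_2\setminus G}\dv F_2\,dx=0$.
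\end{proposition}

\begin{proof}
We use the definition of the weak divergence and then \eqref{eq:grad}. The last term of \eqref{eq:grad} vanishes outside $G$, so in that term $F_2$ may be replaced by $F_1$. Therefore
\[
\Big|\int_{U_2}\varphi_h\dv F_2\Big|
=\Big|\int_{U_2}F_2\cdot\nabla\varphi_h\Big|
\le\int_{U_2}|F_2\cdot\nabla\chi_2|+\int_{U_1}|F_1\cdot\nabla\chi_1| .
\]
Let $h\to0$. The right-hand side tends to zero by Lemma \ref{lm:collar}. The integral on the left tends to $\int_{U_2\setminus G}\dv F_2$ by Lemma \ref{lm:test} and dominated convergence.
\end{proof}

We shall apply this to products of $H^1$ functions. Recall that if $a,b\in H^1(U_j)$, then $ab\in W^{1,1}(U_j)$, the Leibniz rule holds, and the trace of $ab$ is the product of the traces. All three facts follow from the density of $C^\infty(\overline{U_j})$ in $H^1(U_j)$.

\section{Inverse obstacle problem for the Laplace equation}\label{sec:lap}

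\begin{proof}[Proof of Theorem \ref{thm:lap}]
By \eqref{eq:H} and Lemma \ref{lm:cauchy}, $u_1=u_2$ in $G$. Hence the fields $F_j=u_j\nabla u_j\in W^{1,1}(U_j)^n$ agree in $G$. They satisfy
\[
\dv F_j=|\nabla u_j|^2\ \text{ in }U_j,\qquad F_j\cdot\bn=u_j\,\p_\nu u_j=0\ \text{ on }\p O_j .
\]
Proposition \ref{prop:key} and \eqref{eq:incl} give $\nabla u_2=0$ in the open set $O_1\setminus\overline{O_2}$. If this set were nonempty, the harmonic function $u_2$ would be constant in a ball, hence in the connected set $U_2$, and $f$ would be constant. So $O_1\subset\overline{O_2}$. As $\p O_2$ is smooth, $O_2$ is the interior of $\overline{O_2}$, and thus $O_1\subset O_2$. Exchanging the indices gives $O_1=O_2$.
\end{proof}

\section{Inverse obstacle problem for the elasticity system}\label{sec:ela}

\begin{proof}[Proof of Theorem \ref{thm:ela}]
By \eqref{eq:H} and Lemma \ref{lm:cauchy}, $\bu_1=\bu_2$ in $G$. Hence the fields $F_j=\bs(\bu_j)\bu_j\in W^{1,1}(U_j)^n$ agree in $G$. By \eqref{eq:ela} and the symmetry of the stress,
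\begin{align*}
\dv F_j&=2\mu|\be(\bu_j)|^2+\lambda\big(\tr\be(\bu_j)\big)^2&&\text{in }U_j,\\
F_j\cdot\bn&=\bs(\bu_j)_\tau\cdot\bu_j+\bs(\bu_j)_\nu(\bu_j)_\nu=0&&\text{on }\p O_j .
\end{align*}
Since $\lambda,\mu>0$, Proposition \ref{prop:key} and \eqref{eq:incl} give $\be(\bu_2)=0$ in the open set $O_1\setminus\overline{O_2}$.

Suppose that this set is nonempty. By Lemma \ref{lm:rigid}, $\bu_2=\bc+Ax$ in some ball, with $A^T=-A$. Rigid motions have zero stress, so $\bu_2-\bc-Ax$ solves the Lam\'e system in the connected set $U_2$. It vanishes there by unique continuation, which contradicts $\bff\notin\mathcal R$. Thus $O_1\subset\overline{O_2}$, and $O_1\subset O_2$ as before. Exchanging the indices completes the proof.
\end{proof}

\section{Counterexamples for a disconnected boundary}\label{sec:counter}

This section justifies the last sentence of Remark \ref{rem:H}, and is not used in the proofs above. In the examples, the two obstacles together separate one component of $\p\Omega$ from $\Gamma$, although neither does so alone.

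\begin{proposition}\label{prop:cex}
Theorem \ref{thm:lap} fails for $n=2$ if \eqref{eq:H} is omitted. In the example the obstacles are connected, and the solutions $u_j\in C^\infty(\overline{U_j})$ are positive with $\p_\nu u_j=0$ on $\p O_j$.
\end{proposition}

\begin{proof}
We work on the Riemann sphere $S=\mathbb C\cup\{\infty\}$. Let
\[
E_1=\{w\in S:|w-i|>2\},\qquad E_2=\{w\in S:|w+i|>2\}.
\]
The circles $\p E_1$, $\p E_2$ and $\R\cup\{\infty\}$ meet at $\pm\sqrt3$ at angles $\pi/3$, and divide $S$ into six open lunes. In the coordinate $\zeta=(w-\sqrt3)/(w+\sqrt3)$ the lunes are the sectors $k\pi/3<\arg\zeta<(k+1)\pi/3$, and
\[
E_1=\{-2\pi/3<\arg\zeta<\pi/3\},\qquad E_2=\{-\pi/3<\arg\zeta<2\pi/3\}.
\]
The reflections in the three circles generate a group $W$ of order six, which permutes the lunes simply transitively. Two of the lunes lie in $E_1\cap E_2$. The third lune in $E_j$ is denoted by $L_j$, and $w\mapsto\bar w$ exchanges $L_1$ and $L_2$.

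\smallskip
\emph{The obstacles.} Let $J(w)=w+2/w$. Then $J(w')=J(w)$ only for $w'=w$ or $w'=2/w$, and the critical points of $J$ are the fixed points of $w\mapsto2/w$. The latter map sends $\overline{E_1}$ into its complement. Indeed, it sends $\infty$ to $0\notin\overline{E_1}$. A finite $w$ lies in $\overline{E_1}$ exactly when $|w|^2-2\im w\ge3$, and then
\[
|2/w|^2-2\im(2/w)=\frac{4+4\im w}{|w|^2}\le2-\frac2{|w|^2}<3 .
\]
So $J$ embeds $\overline{E_1}$ conformally in $S$, and by conjugation the same holds for $\overline{E_2}$. Hence $O_j:=S\setminus J(\overline{E_j})$ is a Jordan domain with smooth boundary. Since $3i\in\p E_1\cap E_2$, the point $J(3i)$ lies in $\overline{O_1}\setminus\overline{O_2}$, and $O_1\ne O_2$.

\smallskip
\emph{The domain.} We have $-i\sqrt2\in L_1$ and $J(-i\sqrt2)=0$. Choose $0<\rho<1$ such that $B=\{|z|\le\rho\}\subset J(L_1)$, and let $K_1$ be the preimage of $B$ in $L_1$. Its images under $W$ are six smooth closed topological discs $K_1,\dots,K_6$, one in each lune. We number them so that $K_2\subset L_2$ and $K_3,K_4\subset E_1\cap E_2$. Then $K_2$ is the complex conjugate of $K_1$, so $J(K_2)=B$ as well. Put
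\[
\Omega=S\setminus\big(B\cup J(K_3)\cup J(K_4)\big),\qquad \Gamma=J(\p K_3)\cup J(\p K_4).
\]
The three removed discs are disjoint and lie in $J(E_j)$ for both $j$. Therefore $\Omega$ is connected with smooth boundary, $O_j\subset\subset\Omega$, and $U_j=J\big(E_j\setminus(K_j\cup K_3\cup K_4)\big)$ is connected.

\smallskip
\emph{The solutions.} Let $v$ be the harmonic function in $S\setminus(K_1\cup\dots\cup K_6)$ with the Dirichlet data
\[
v(\gamma w)=1+\re J(w),\qquad w\in\p K_1,\ \gamma\in W .
\]
It is smooth up to the boundary, positive by the maximum principle, and $W$-invariant by uniqueness. The invariance implies that its normal derivative vanishes on $\p E_1$ and $\p E_2$. Thus
\[
u_j=v\circ\big(J|_{\overline{E_j}}\big)^{-1}
\]
is positive on $\overline{U_j}$, harmonic in $U_j$, and satisfies $\p_\nu u_j=0$ on $\p O_j$. The two inverses of $J$ agree on $J(E_1\cap E_2)$, so $u_1=u_2$ near $\Gamma$. On $\p B$ both functions equal $1+\re z$, because $\re J(\bar w)=\re J(w)$. Hence $u_1,u_2$ solve \eqref{eq:lap} with the same non-constant $f$, and have the same normal derivative on $\Gamma$.

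Finally, a M\"obius transformation sending an interior point of $J(K_3)$ to $\infty$ makes $\Omega$ a bounded planar domain and preserves all these properties.
\end{proof}

The elastic example follows from the classical reduction of the torsion of a body of revolution to a scalar equation.

\begin{proposition}
Theorem \ref{thm:ela} fails for $n=3$ if \eqref{eq:H} is omitted.
\end{proposition}

\begin{proof}
Translate the planar example so that its closure lies in the half-plane $\{(r,x_3):r>0\}$, and rotate it about the $x_3$-axis, with $r=(x_1^2+x_2^2)^{1/2}$. We keep the notation $\Omega,\Gamma,O_j,u_j,f$ for the resulting axisymmetric objects. Set
\[
\lambda=1,\qquad\mu=r^{-3},\qquad\bxi=(-x_2,x_1,0),\qquad\bu_j=u_j\bxi,\qquad\bff=f\bxi .
\]
Since $\be(\bxi)=0$ and $\bxi\cdot\nabla u_j=0$, we have $\bs(\bu_j)=\ba\otimes\bxi+\bxi\otimes\ba$ with $\ba=r^{-3}\nabla u_j$. If $a_r$ denotes the radial component of $\ba$, then $(\bxi\cdot\nabla)\ba=(\ba\cdot\nabla)\bxi=(a_r/r)\bxi$, and so
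\[
\dv\bs(\bu_j)=\big(\dv\ba+2a_r/r\big)\bxi=r^{-3}\big(\p_r^2u_j+\p_{x_3}^2u_j\big)\bxi=0 .
\]
On $\p O_j$ we have $\bxi\cdot\bn=0$, whence $(\bu_j)_\nu=0$ and $\bs(\bu_j)\bn=\mu(\p_\nu u_j)\bxi=0$. Thus $\bu_j$ solves \eqref{eq:ela}. The tractions agree on $\Gamma$ because $\bu_1=\bu_2$ near $\Gamma$.

It remains to check that $\bff\notin\mathcal R$. For $x,y\in\p\Omega$,
\[
\big(\bff(x)-\bff(y)\big)\cdot(x-y)=\big(f(y)-f(x)\big)\,\bxi(x)\cdot y ,
\]
and the left-hand side would vanish for a rigid motion. Choose $x,y$ with $f(x)\ne f(y)$, and rotate $y$ about the axis so that $\bxi(x)\cdot y\ne0$. Then the right-hand side is nonzero.
\end{proof}

\appendix
\section{Auxiliary lemmas}\label{apx}

Let $P$ be the Laplacian, or the operator $\dv\bs(\cdot)$ with smooth positive $\lambda,\mu$. We use unique continuation in the following form: \emph{an $H^1_{\mathrm{loc}}$ solution of $Pw=0$ in a connected open subset of $\R^n$, $n\geq 2$, that vanishes in a ball vanishes identically.} For the Laplacian this follows from analyticity. For the Lam\'e system it is contained in \cite{LNW}, where strong unique continuation is proved for Lipschitz coefficients. The next two lemmas are standard.

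\begin{lemma}\label{lm:cauchy}
Let $w\in H^2(U_1\cap U_2)$ solve $Pw=0$. Suppose that on $\Gamma$ we have $w=0$, and $\p_nw=0$ or $\bs(w)\n=0$, respectively. Then $w=0$ in every component $D$ of $U_1\cap U_2$ with $\overline D\cap\Gamma\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $N$ be a small connected coordinate neighborhood of a point of $\overline D\cap\Gamma$, such that $N\cap\p\Omega\subset\Gamma$ and $N\cap\Omega$ is a connected subset of $U_1\cap U_2$. Then $N\cap\Omega\subset D$. Extend $\lambda,\mu$ to smooth positive functions in $N$, and extend $w$ by zero to $N\setminus\Omega$. Since the Cauchy data vanish, Green's formula shows that the extension is an $H^1$ weak solution in the connected set $D\cup N$. It vanishes in $N\setminus\overline\Omega$, hence identically.
\end{proof}

\begin{lemma}\label{lm:rigid}
If $\bu\in H^2$ and $\be(\bu)=0$ in a ball, then $\bu=\bc+Ax$ in that ball, with $\bc\in\R^n$ and $A^T=-A$.
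\end{lemma}

\begin{proof}
The components of $\bu$ and $\be(\bu)$ satisfy $\p_i\p_ju_k=\p_i\varepsilon_{jk}+\p_j\varepsilon_{ik}-\p_k\varepsilon_{ij}=0$. So $\bu$ is affine, and $\be(\bu)=0$ says that its linear part is skew-symmetric.
\end{proof}

\end{document}
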